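# The Largest Diósi–Penrose Reduction Rate of a Rigid Body, and its Experimental Implications

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the largest rate of gravitational state vector reduction that the Diósi–Penrose criterion allows for a rigid body of mass $M$ and density at most $\rho_0$, displaced by a distance $d$, with no restriction on its shape. We show that an optimal body exists for every $d$. Its rate never exceeds three times that of a ball, and the factor three is best possible. We then prove that the largest Diósi–Penrose energy is
$$4\pi G\rho_0Md^2\,\big[1-(5\pi/4)\epsilon+\vartheta\,\epsilon^{3/2}\big],\qquad 0\le\vartheta\le10\pi ,$$
where $\epsilon$ is an explicit function of the displacement, the smearing length and the volume. For small $\epsilon$, every nearly optimal body approaches the mass distribution of an oblate spheroid of aspect ratio $\epsilon$. For large displacement and no smearing, we find the leading departure of the optimal body from a ball, and the resulting gain in rate. We apply the results to the Marshall et al. mirror proposal.

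## 1. Introduction

Direct tests of the Diósi [1] and Penrose [2] (DP) criterion for state vector reduction are limited by the mass that can be put into superposition. It is therefore natural to ask how much can be gained by shaping that mass. Adler [3] evaluated the criterion for a slightly displaced cube, and found a rate far too small to be seen in the mirror experiment of Marshall et al. [4]. Quandt-Wiese [5] later treated plates. Howl, Penrose and Fuentes [6] treated spheroids, and found that some of them reduce faster than a ball. Tang et al. [7] solved a different geometric problem, that of maximizing the gravitational coupling between two oscillators. To our knowledge, the DP rate has so far been compared only within particular families of shapes. Here we maximize it over all mass distributions of bounded density.

In Sec. 2 we formulate the problem and review what is known. In Sec. 3 we show, for every displacement, that the ball maximizes the orientation-averaged rate, that no body exceeds three times the rate of the ball, and that an optimal body exists. In Secs. 4 and 5 we derive our main result, Eq. (21). This is an explicit two-sided bound on the largest rate, and it fixes the leading finite-size correction exactly. In Sec. 6 we find the limiting optimal shape for small displacement, and in Sec. 7 the optimal shape and rate for large displacement. In Sec. 8 we return to the mirror experiment.

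## 2. The DP criterion for a rigid body of arbitrary shape

Consider a body of density $\rho$ in a superposition of two positions that differ by $d>0$ along the $z$ axis, whose unit vector we call $e$. In the normalization of [3], the reduction time is $\tau_d=\hbar/\Delta$, where
$$\Delta=G\iint d^3r\,d^3r'\,\frac{[\rho_\sigma(r)-\rho_\sigma(r-de)]\,[\rho_\sigma(r')-\rho_\sigma(r'-de)]}{|r-r'|}.\tag{1}$$
Here $\rho_\sigma$ is $\rho$ convolved with a normalized Gaussian of variance $\sigma^2$ per coordinate, and $\sigma=0$ is allowed. As in [3] we treat matter as a continuum, and so leave out the nuclear granularity that contributes when $\sigma$ is well below the interatomic spacing. We write $\rho=\rho_0f$, and assume only that
$$0\le f\le1,\qquad \int f=V=M/\rho_0=4\pi a^3/3 .\tag{2}$$
The body may thus be porous, layered or disconnected. We denote by $\Delta_{\max}$ the supremum of $\Delta$ over all such $f$.

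Write $r=(x,z)$ with $x\in\mathbb R^2$, and let $p=(k,q)$ be the conjugate wave vector. We use $p$ and $k$ also for the magnitudes, and abbreviate $\int_p=\int d^3p/(2\pi)^3$, $\int_k=\int d^2k/(2\pi)^2$ and $\operatorname{sinc}y=\sin y/y$. Fourier transformation of Eq. (1) gives
$$\Delta=\Delta_0\,F(f)/V,\qquad \Delta_0=4\pi G\rho_0Md^2,\qquad F(f)=\int_p m\,|\hat f|^2,\tag{3a}$$
with
$$m(k,q)=e^{-\sigma^2k^2}\lambda(q)\,\frac{q^2}{p^2},\qquad \lambda(q)=e^{-\sigma^2q^2}\operatorname{sinc}^2(qd/2).\tag{3b}$$

The earlier results are easily placed in this notation. For $\sigma=0$ and $d\to0$, cubic symmetry lets us replace $q^2/p^2$ by $1/3$, which gives Adler's value $\Delta_0/3$. A plate gives $\Delta_0$ if its edges are ignored and $d$ is negligible against its thickness [5]. Since $m\le1$ and $\int f^2\le V$, every body has $\Delta\le\Delta_0$. This ceiling is a special case of Loeper's inequality between Coulomb energy and transport distance [8]. For the ball of radius $a$, with $\sigma=0$ and $\xi=d/a$, one has [6]
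$$\Delta_{\rm ball}=\frac{GM^2}{a}\times\begin{cases}\xi^2-3\xi^3/8+\xi^5/80,&\xi\le2,\\ 12/5-2/\xi,&\xi\ge2.\end{cases}\tag{4}$$

We shall repeatedly use the Riesz rearrangement inequality [9, Theorem 3.7]. If $K\ge0$ is radially decreasing and $g\ge0$, then $\iint g(y)K(y-y')g(y')$ does not decrease when $g$ is replaced by its symmetric decreasing rearrangement $g^*$. If also $g\le1$, the integral is at most its value for the indicator of a ball of volume $\int g$. The latter statement follows by applying the bathtub principle [9, Theorem 1.14] to each factor in turn, since a convolution of radially decreasing functions is radially decreasing.

## 3. Comparison with the ball, and existence of an optimal body

Let $\bar\Delta$ be the average of $\Delta$ over the direction of displacement. Newton's shell theorem gives
$$\bar\Delta=2G\iint d^3r\,d^3r'\,\rho_\sigma(r)\rho_\sigma(r')\left(\frac1{|r-r'|}-\frac1d\right)_+ .\tag{5}$$
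The kernel is radially decreasing, and remains so when the two Gaussians are moved onto it. Hence $\bar\Delta\le\Delta_{\rm ball}$.

In Fourier space, the averaging replaces the factor $1-\cos qd$ by $1-\operatorname{sinc}pd$. These factors obey
$$1-\cos qd\le3\,(1-\operatorname{sinc}pd).\tag{6a}$$
For $y=pd\ge\pi$ the right side is at least $3(1-1/\pi)>2$. For $y\le\pi$ the left side is at most $1-\cos y$, so we need the Cusa–Huygens inequality $y(2+\cos y)-3\sin y\ge0$. This holds because the expression vanishes with its first two derivatives at $y=0$, and has third derivative $y\sin y$. We thus have, for every body and all $d$ and $\sigma$,
$$\boxed{\ \Delta\le3\bar\Delta\le3\Delta_{\rm ball}\ }\tag{6b}$$
Isotropy and $m\le q^2/p^2$ give $3\Delta_{\rm ball}\le\Delta_0$, so this improves on the ceiling of Sec. 2. For instance, at $d=a$ and $\sigma=0$ it gives $\Delta\le(51/80)\Delta_0$. Equation (21) below shows that the factor 3 cannot be lowered.

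We next show that the supremum $F_{\max}$ of $F$ is attained, by the concentration-compactness method [10]. Stretching a nonzero $f$ to $f(x/s,z)$, with $s>1$, multiplies its volume by $s^2$. It multiplies $F$ by more than $s^2$, since $m$ is strictly decreasing in $k$ for almost every $q$. Therefore
$$F(f)<(V_1/V)F_{\max}\qquad\text{if }\ 0\le f\le1,\quad 0<V_1=\textstyle\int f<V.\tag{7}$$

Let $f_n$ be a maximizing sequence. Since $m\le\min(1,4/d^2p^2)$, the function $m$ is the Fourier transform of an even kernel $K\in L^2$, and $F(f_n)\le V\sup K*f_n$. We can therefore translate $f_n$ so that $\int Kf_n\ge F_{\max}/2V$ for large $n$. A subsequence then has a nonzero weak $L^2$ limit $f$, with $0\le f\le1$ and volume $V_1\le V$.

Split $f_n=f_n'+f_n''$, where $f_n'$ is the restriction to a ball whose radius tends to infinity so slowly that $\int f_n'\to V_1$. Then $\hat f_n'\to\hat f$ pointwise and boundedly. As $m$ vanishes at infinity, $\sqrt m\,\hat f_n'\to\sqrt m\,\hat f$ in $L^2$, while $f_n''\to0$ weakly. The cross term in $F(f_n)$ thus tends to zero, and
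$$F_{\max}\le F(f)+(1-V_1/V)F_{\max}.$$
By Eq. (7) this forces $V_1=V$ and $F(f)=F_{\max}$.

Finally, $F$ is strictly convex, because $m>0$ almost everywhere. A maximizer therefore cannot be the midpoint of two distinct admissible functions, and so takes only the values 0 and 1. An optimal body exists, and every optimal body has the full density $\rho_0$.

## 4. Reduction to a planar problem

We now study the deficit $D(f)=V-F(f)$. The function $\lambda$ is the characteristic function of the random variable
$$Z=d\,(X_1-X_2)+\sqrt2\,\sigma N,\tag{8a}$$
where $X_1,X_2$ are uniform on $[0,1]$, $N$ is standard normal, and the three are independent. The density of $Z$ is even and decreases in $|Z|$. Writing $E$ for the expectation over $Z$, we define
$$\ell=E|Z|,\qquad \omega(t)=E\min(t,|Z|).\tag{8b}$$
Thus $\ell=d/3$ for $\sigma=0$, and $\ell\to2\sigma/\sqrt\pi$ for $d\to0$. The function $\omega$ is nondecreasing and concave with $\omega(0)=0$, and hence subadditive.

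The fourth cumulant of $Z$ is negative, so $EZ^4\le3(EZ^2)^2$. Combining this with Hölder's inequality $(EZ^2)^3\le\ell^2EZ^4$, and using $(|Z|-t)_+\le Z^2/4t$, we obtain
$$EZ^2\le3\ell^2,\qquad \ell\,(1-3\ell/4t)\le\omega(t)\le\ell .\tag{8c}$$

Now introduce
$$C(f)=\int f-\int_p\lambda|\hat f|^2=E\int d^2x\,dz\,f(x,z)\,[1-f(x,z+Z)].\tag{9a}$$
From $0\le1-e^{-\sigma^2k^2}\le\sigma^2k^2$ and $\lambda(q)(1+\sigma^2q^2)\le1$ we get $\lambda k^2/p^2\le\lambda-m\le k^2/p^2$. It follows that
$$C(f)+\int_p\lambda\,\frac{k^2}{p^2}|\hat f|^2\ \le\ D(f)\ \le\ C(f)+\int_p\frac{k^2}{p^2}|\hat f|^2 .\tag{9b}$$
Rearrangement on each line parallel to $e$ gives
$$C(f)\ge\int d^2x\ \omega\Big(\int dz\,f(x,z)\Big),\tag{9c}$$
with equality when $f$ is the indicator of an interval on each line.

The term $C$ penalizes the area of a flat body, and the other term in Eq. (9b) penalizes its thickness. A similar competition occurs for elastic inclusions with surface tension, where Knüpfer and Kohn [11] determined the least energy up to constant factors. In our problem the balance is set by
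$$\epsilon=\left(\frac{\ell}{\pi a}\right)^{3/5},\qquad R=a\,\epsilon^{-1/3},\qquad\text{so that}\quad V=\frac{4\pi}3\epsilon R^3,\quad \ell=\pi\epsilon^2R .\tag{10a}$$

Take for $f$ the spheroid with semi-axes $R,R,\epsilon R$, the last along $e$. Then $C(f)\le\pi R^2\ell=(3\pi/4)\epsilon V$. In the variables $(Rk,\epsilon Rq)$ its Fourier transform is isotropic, so
$$\int_p\frac{k^2}{p^2}|\hat f|^2=V\int_0^1\frac{\epsilon^2(1-y^2)\,dy}{\epsilon^2(1-y^2)+y^2}\le V\int_0^\infty\frac{\epsilon^2\,dy}{\epsilon^2+y^2}=\frac\pi2\epsilon V .$$
The spheroid therefore has
$$D\le D_*,\qquad D_*\equiv(5\pi/4)\,\epsilon V .\tag{10b}$$

We must show that no body does appreciably better. The kernel of $F$ is anisotropic and changes sign, so the Riesz inequality does not apply to it. Instead we cut the body into slabs, slide the slabs sideways, and project onto a plane. Averaging over the position of a grid is familiar from the sliding method of Conlon, Lieb and Yau [12], and projections were used to analyze anisotropic energies by Carrillo and Shu [13].

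Fix a width $w>0$. Let $s$ be uniform on $[0,1)$, and let $v\in\mathbb R^2$ independently have the density $(2\pi)^{-1}(1+|v|^2)^{-3/2}$, whose characteristic function is $e^{-k}$. We denote the average over $s$ and $v$ by $\langle\cdots\rangle$. Let $f_j$ be the restriction of $f$ to the slab $j+s\le z/w<j+s+1$, and put
$$h_j(x)=\int dz\,f_j(x,z),\qquad h(x)=\sum_{j\in\mathbb Z}h_j(x-jwv).\tag{11}$$
Then $h\ge0$ and $\int h=V$.

Subadditivity and Eq. (9c) give $\int\omega(h)\le\sum_jC(f_j)$. The difference $\sum_jC(f_j)-C(f)$ is the part of $E\int f(x,z)f(x,z+Z)$ in which $z$ and $z+Z$ lie in different slabs. For given $z$ and $Z$ this happens with probability at most $|Z|/w$. Hence
$$\Big\langle\int\omega(h)\Big\rangle\le C(f)+V\ell/w .\tag{12}$$

To treat the other term in Eq. (9b), we define the planar functionals
$$Q(h)=\int_k\kappa\,|\hat h|^2,\qquad \kappa(k)=\frac{k}{\sqrt{1+w^2k^2}},\qquad P(h)=\tfrac12Q(h)+\int\omega(h).\tag{13}$$
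Averaging $|\hat h|^2$ over $v$ gives $\sum_{j,j'}e^{-kw|j-j'|}\hat h_j\overline{\hat h_{j'}}$. Two heights $z,z'$ have slab labels with $j-j'=n$ with probability $(1-|(z-z')/w-n|)_+$. After the average over $s$, they are therefore coupled by the kernel $L(z-z')$, where
$$L(z)=\sum_ne^{-kw|n|}\,(1-|z/w-n|)_+ .$$
With $\alpha=kw/2$ and $\beta=qw/2$, summing the geometric series gives
$$\hat L(q)=w\operatorname{sinc}^2\!\beta\ \frac{\sinh\alpha\cosh\alpha}{\sinh^2\alpha+\sin^2\beta}.$$
Thus
$$\big\langle\tfrac12Q(h)\big\rangle=\int_pT\,|\hat f|^2,\qquad T=\frac{\alpha\operatorname{sinc}^2\beta}{\sqrt{1+4\alpha^2}}\ \frac{\sinh\alpha\cosh\alpha}{\sinh^2\alpha+\sin^2\beta}.\tag{14a}$$

We need two bounds on $T$. For the first, note that $(\alpha^2+\beta^2)\operatorname{sinc}^2\beta\le\alpha^2+\sin^2\beta$, and that $(\alpha^2+y)/(\sinh^2\alpha+y)$ increases with $y$. Setting $y=1$ gives
$$T\,\frac{p^2}{k^2}\le\frac{(1+\alpha^2)\tanh\alpha}{\alpha\sqrt{1+4\alpha^2}}\le1 .\tag{14b}$$
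The last step uses $\tanh\alpha\le\alpha$ and $(1+\alpha^2)^2\le1+4\alpha^2$ when $\alpha\le1$, and $1+\alpha^2\le2\alpha^2$ when $\alpha\ge1$.

For the second bound, $y/(\sinh^2\alpha+y)$ also increases with $y$, so $\beta^2T\le\frac12\tanh\alpha\le\frac12$. Since $1-\lambda\le q^2EZ^2/2$, Eq. (8c) gives
$$(1-\lambda)\,T\le3\ell^2/w^2 .\tag{14c}$$

Together these say that $T\le\lambda k^2/p^2+3\ell^2/w^2$. Combining with Eqs. (9b) and (12), we find that every admissible body satisfies
$$\langle P(h)\rangle\le D(f)+V\left(\frac\ell w+\frac{3\ell^2}{w^2}\right).\tag{15}$$

## 5. Magnitude of the largest DP energy

The planar functional can be rearranged. The substitution $\mu=w^{-1}\sin\theta$ verifies that
$$\kappa(k)=\frac2\pi\int_0^{1/w}\frac{k^2}{k^2+\mu^2}\,\frac{d\mu}{\sqrt{1-w^2\mu^2}} .\tag{16a}$$
Hence $1/w-\kappa$ is the Fourier transform of the positive, radially decreasing kernel
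$$J(x)=\frac1{\pi^2}\int_0^{1/w}\frac{\mu^2K_0(\mu|x|)\,d\mu}{\sqrt{1-w^2\mu^2}},\tag{16b}$$
with $K_0$ the modified Bessel function. An integrable $g$ with finite $Q(g)$ is square integrable, and
$$Q(g)=\frac1w\int g^2-\iint g(x)J(x-x')g(x')=\frac12\iint J(x-x')\,[g(x)-g(x')]^2 .\tag{16c}$$
The first form shows that $Q(g^*)\le Q(g)$ for $g\ge0$. The second shows that $Q((h-t)_+)\le Q(h)$ for $t>0$.

We also use Getoor's formula [14] in the plane,
$$u_b(x)=\frac2\pi\,(b^2-|x|^2)_+^{1/2},\qquad(-\nabla^2)^{1/2}u_b=1\ \text{ for }|x|<b,\qquad\int_kk\,|\hat u_b|^2=\int u_b=\frac43b^3 .\tag{17}$$

Let $g\ge0$ vanish outside a set of area at most $\pi b^2$. Put $b'=b+\sqrt3\,w$, and let $\gamma$ be the uniform probability density on the centered square of side $\sqrt6\,w$. The square has half-diagonal $\sqrt3\,w$. The function $\psi=\gamma*(-\nabla^2)^{1/2}u_{b'}$ therefore equals 1 for $|x|<b$, and $\int g=\int g^*\psi$.

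The elementary inequality $1/\sin^2y\ge1/y^2+1/3$ gives
$$|\hat\gamma|^2\le(1+w^2k^2/2)^{-1}\le(1+w^2k^2)^{-1/2},$$
and hence $\int_k|\hat\psi|^2/\kappa\le4b'^3/3$. The Schwarz inequality now yields
$$Q(g)\ge Q(g^*)\ge\frac{3\,(\int g)^2}{4\,(b+\sqrt3\,w)^3}.\tag{18}$$
At $w=0$ this is the known fractional Saint-Venant inequality [15].

We apply Eq. (18) to $g=(h-t)_+$, with $b$ defined by $\pi b^2t=\int\min(h,t)$. The set where $g>0$ has area at most $\pi b^2$, and $\int g=V-\pi b^2t$. Concavity and monotonicity of $\omega$ give $\omega(h)\ge\omega(t)\min(h,t)/t$, so that $\int\omega(h)\ge\pi b^2\omega(t)$.

Take $R$ as the unit of length, write $\eta=\epsilon^{1/2}$, and suppose for the moment that $\eta\le1/8$. We choose $w=\eta/2$ and $t=4\eta^3/3$. Equations (8c), (10) and (18) then give
$$\frac{P(h)}{D_*}\ge\frac25\,\frac{(1-\eta b^2)^2}{(b+\sqrt3\,\eta/2)^3}+\frac35\Big(1-\frac{9\pi}{16}\eta\Big)b^2 .\tag{19}$$

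Suppose the right side is less than 1. Its second term then forces $b^2<2.2$. Its first term in turn forces $b+\sqrt3\,\eta/2>0.59$, and so $b>0.48$. By the weighted arithmetic–geometric mean inequality, the right side is at least
$$(1-2.2\eta)^{4/5}(1+1.81\eta)^{-6/5}(1-1.8\eta)^{3/5}\ge(1-2.2\eta)^2(1-1.8\eta).$$
In either case, therefore, we have for every $s$ and $v$
$$P(h)\ge(1-6.2\eta)\,D_* .\tag{20a}$$

With the same choice of $w$, the last term of Eq. (15) equals $\frac85\eta(1+6\pi\eta^3)D_*$, so
$$\langle P(h)\rangle\le D(f)+1.7\,\eta\,D_* .\tag{20b}$$
Thus $D(f)\ge(1-8\eta)D_*$. For $\eta>1/8$ this inequality is trivially true, since $D\ge0$. Together with Eq. (10b), it proves that for all $M$, $\rho_0$, $d$ and $\sigma$,
$$\boxed{\ 1-\frac{5\pi}4\,\epsilon\ \le\ \frac{\Delta_{\max}}{4\pi G\rho_0Md^2}\ \le\ 1-\frac{5\pi}4\,\epsilon+10\pi\,\epsilon^{3/2},\qquad\epsilon=\Big(\frac{\ell}{\pi a}\Big)^{3/5}\ }\tag{21}$$

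Without smearing, $\epsilon=(d/3\pi a)^{3/5}$. The best body then misses the ceiling $\Delta_0$ by a fraction of order $(d/a)^{3/5}$, an effect that an expansion in $d$ at fixed shape does not reveal. Since $\Delta_{\rm ball}\le\Delta_0/3$, Eqs. (6b) and (21) also show that $\Delta_{\max}/\Delta_{\rm ball}\to3$ as $\epsilon\to0$.

## 6. The optimal shape for small displacement

Consider any sequence of bodies with $\epsilon\to0$ and $D(f)/D_*\to1$. By Eq. (21), optimal bodies have this property. We keep the unit $R=1$ and the choices of $w$ and $t$ made above. We pass to subsequences freely, which is harmless because the limit will be unique up to translation.

Equations (20a) and (20b) imply $\langle|P(h)/D_*-1|\rangle\to0$. We may thus assume that $P(h)/D_*\to1$ for almost every $(s,v)$. Fix such a pair. The function $\frac25b^{-3}+\frac35b^2$ takes its minimum value 1 only at $b=1$, so Eq. (19) forces $b\to1$. Each step leading to Eq. (19) must then be asymptotically an equality. With the normalization $g=(h-t)_+/V$, this gives
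$$\int|g-h/V|\to0,\qquad Q(g)\to\tfrac34,\qquad Q(g^*)\to\tfrac34 .\tag{22a}$$

We first show that the mass of $g$ stays together. Regarding $J$ as a function of the distance $y$, Eq. (16c) gives
$$Q(g)-Q(g^*)=\int_0^\infty dy\,[-J'(y)]\iint_{|x-x'|<y}\big[g^*(x)g^*(x')-g(x)g(x')\big].\tag{22b}$$
The inner integral is nonnegative for each $y$. For $y>2b$ it equals $\iint_{|x-x'|\ge y}g(x)g(x')$. By Eq. (16b), $-J'$ has a positive lower bound on $3\le y\le4$ that is uniform for $w\le1$. Hence $\iint_{|x-x'|\ge4}g(x)g(x')\to0$. After a translation, all but a vanishing part of $g$ lies in the disc of radius 4.

We may therefore assume that $g$ converges weakly to a probability measure, so that $\hat g$ converges pointwise and boundedly. For each $k_0$ we also have
$$\int_{k>k_0}|\hat g|^2\le Q(g)/\kappa(k_0)\to3/4k_0 .$$
It follows that $g$ converges in $L^2$ to a probability density $g_\infty$. By Fatou's lemma, $g_\infty$ is positive on a set of area at most $\pi$, and $Q_0(g_\infty)\le3/4$, where $Q_0(g)=\int_kk\,|\hat g|^2$.

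Now $Q_0(g_\infty^*)\le Q_0(g_\infty)$, with equality only if $g_\infty$ is a translate of $g_\infty^*$ [9, Lemma 7.17]. For every $c>1$, Eq. (17) gives
$$0\le Q_0\big(g_\infty^*-\tfrac34u_c\big)=Q_0(g_\infty^*)-\tfrac32+\tfrac34c^3 .\tag{22c}$$
Letting $c\to1$, we find that $Q_0(g_\infty^*)=3/4$ and $g_\infty^*=\frac34u_1$. Hence $g_\infty$ is a translate of $\frac34u_1$.

To return to three dimensions, regard $(x,z)$ as a random point with density $f/V$. Then $h/V$ is the density of $x+jwv$, where $j$ labels the slab containing $z$. This point differs from $x+zv$ by at most $2w|v|$, which tends to zero. For almost every $v$, the distribution of $x+zv$ therefore converges, up to translation, to $\frac34u_1$.

The values of $x+zv$ for two distinct $v$ determine $(x,z)$ linearly. Suitable translates of $f/V$ thus have a subsequence converging weakly to a probability measure of bounded support. For this limit, the variance of $x+zv$ is the same for almost every $v$. That variance is a quadratic polynomial in $v$, in which the coefficient of $|v|^2$ is the variance of $z$. So $z$ is constant in the limit.

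We have shown that, in units of $R$ and after translation, every such sequence of bodies obeys
$$\boxed{\ \frac{\rho(x,z)}{M}\ \to\ \frac3{2\pi}\,(1-|x|^2)_+^{1/2}\,\delta(z)\quad\text{weakly}\ }\tag{23}$$
This is the limiting mass distribution of the spheroid of Sec. 4. In particular, circular plates of uniform thickness cannot attain the constant $5\pi/4$, however their radii are chosen. Equation (23) describes the body on the scale $R$, and makes no claim about structure on the scale of its thickness.

## 7. The optimal shape for large displacement

In this section we take $\sigma=0$ and $d/a\to\infty$, and use units with $a=\rho_0=1$, so that $V=4\pi/3$. The method is the reduction to nearly spherical sets that is used in the liquid drop model [16].

Let $\Omega$ be an optimal body and $B$ the unit ball. Define
$$U(r)=\int_\Omega\frac{d^3r'}{|r-r'|},\qquad\bar U(r)=\tfrac12\,[U(r+de)+U(r-de)],\qquad I(\Omega)=\int_\Omega U,\tag{24a}$$
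and let $U_B$ be the corresponding potential of $B$. Then
$$\Delta=2G\Big[I(\Omega)-\int_\Omega\bar U\Big].\tag{24b}$$

Comparison with the ball gives $I(B)-I(\Omega)\le V^2/d$. Burchard and Chambers [17] proved that, among sets of volume $V$ in $\mathbb R^3$, the difference $I(B)-I(\Omega)$ is at least a positive constant times the squared volume of the symmetric difference between $\Omega$ and the nearest translate of $B$. After a translation, that volume therefore tends to zero. The kernels $1/|r|$ and $1/|r|^2$ are locally integrable, so $U\to U_B$ and $\nabla U\to\nabla U_B$ uniformly in space. Consequently $\bar U$ and $\nabla\bar U$ tend to zero uniformly on $|r|\le2$.

Let $W=U-\bar U$. Exchanging small volumes between $\Omega$ and its complement cannot increase $\Delta$. There is thus a constant $W_0$ such that, up to null sets, $W\ge W_0$ in $\Omega$ and $W\le W_0$ outside. The convergence just established gives $W_0\to V$, the surface value of $U_B$.

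For large $d$ we then have $W>W_0$ on $|r|\le\frac12$, and $W\le U<W_0$ on $|r|\ge2$. In between, the radial derivative of $W$ is negative. Hence $\Omega$ is bounded by a surface $|r|=1+\varphi(n)$, where $\varphi$ is continuous on the unit sphere and $\delta\equiv\max|\varphi|\to0$. The same argument applies after the small translation that puts the centroid at the origin. The volume and centroid conditions then show that the components of $\varphi$ with angular momentum $l=0,1$ are $O(\delta^2)$.

We now linearize. Define
$$(A\varphi)(n)=\int dn'\,\frac{\varphi(n')}{|n-n'|}.$$
This operator is compact on continuous functions, and has eigenvalue $3V/(2l+1)$ on spherical harmonics of degree $l$. For radii $s,s'$ within $\delta$ of 1, put $y=|n-n'|$, so that $|sn-s'n'|^2=(s-s')^2+ss'y^2$ and $dn'=2\pi y\,dy$. Direct integration gives
$$\int dn'\,\Big|\frac{s'^2}{|sn-s'n'|}-\frac1y\Big|=O(\delta).$$
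Integrating over $s'$ between 1 and $1+\varphi(n')$, we obtain
$$U(sn)-U_B(sn)=(A\varphi)(n)+O(\delta^2),\qquad U_B(sn)=V-V(s-1)+O(\delta^2).\tag{25a}$$
With $Y(r)=|r|^2P_2(\cos\theta)$, where $P_2$ is the Legendre polynomial, the multipole expansion about the centroid gives, for $|r|\le2$,
$$\bar U(r)=\frac Vd+\frac1{d^3}\Big[VY(r)+\int_\Omega Y\Big]+O(d^{-5}).\tag{25b}$$

The boundary condition $W=W_0$ now reads
$$(V-A)\varphi=-Vd^{-3}P_2+\text{constant}+O(\delta^2+\delta d^{-3}+d^{-5}).\tag{25c}$$
By the Fredholm alternative, $V-A$ has a bounded inverse on continuous functions with no $l=0,1$ components. On $l=2$ it equals $2V/5$. Since $\delta\to0$, Eq. (25c) first gives $\delta=O(d^{-3})$, and then
$$\varphi=-\tfrac52\,d^{-3}P_2(\cos\theta)+O(d^{-5}).\tag{26}$$

To evaluate the energy, let $\chi$ be the indicator of $\Omega$ minus that of $B$. Using $\int\chi=0$, Eq. (25a), and $\int dn\,P_2^2=3V/5$, we get
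$$\begin{aligned}I(\Omega)-I(B)&=2\int(U_B-V)\chi+\int(U-U_B)\chi\\&=-\int dn\,\varphi\,(V-A)\varphi+O(\delta^3)=-\frac{3V^2}{2d^6}+O(d^{-8}).\end{aligned}\tag{27a}$$
The remainder kernel in the multipole expansion is $O(d^{-5})$. By Newton's theorem it integrates to zero over $B\times B$, so its integral over $\Omega\times\Omega$ is $O(\delta d^{-5})$. Since $\int_\Omega Y=\int dn\,\varphi P_2+O(\delta^2)$, it follows that
$$\int_\Omega\bar U=\frac{V^2}d+\frac{2V}{d^3}\int_\Omega Y+O(d^{-8})=\frac{V^2}d-\frac{3V^2}{d^6}+O(d^{-8}).\tag{27b}$$

Restoring units, we arrive at
$$\boxed{\ \Delta_{\max}=\frac{GM^2}a\left[\frac{12}5-\frac{2a}d+3\Big(\frac ad\Big)^6+O\Big(\frac{a^8}{d^8}\Big)\right]\ }\tag{28}$$
By Eq. (26), every optimal body is to leading order again an oblate spheroid, now with aspect ratio $1-\frac{15}4(a/d)^3$. The ball is not optimal at large finite $d$, but the gain from changing its shape is only of sixth order.

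## 8. Implications for the Marshall et al. mirror experiment

We use the parameters adopted in [3], namely $M=5\times10^{-12}$ kg, $V=10^{-9}\ \text{cm}^3$ and $d=10^{-11}$ cm. These give $a=6.2\times10^{-4}$ cm and $\hbar/\Delta_0=5.0\times10^8$ s. For illustration we take $\sigma=5\times10^{-8}$ cm, which is close to the present experimental lower limit for the Markovian DP dynamics [18]. Then $\ell=5.6\times10^{-8}$ cm and $\epsilon=1.9\times10^{-3}$, and Eq. (21) gives
$$0.992<\Delta_{\max}/\Delta_0<0.996,\qquad\hbar/\Delta_{\max}\simeq5.1\times10^8\ \text{s}.\tag{29}$$
A spheroid of diameter $1.0\times10^{-2}$ cm and central thickness $1.9\times10^{-5}$ cm comes within 0.3% of the largest rate possible for any body.

The shortest reduction time is to be compared with $1.5\times10^9$ s for the cube, and with an observation time of $2\times10^{-3}$ s. Within the continuum description, the negative conclusion of [3] thus holds for every mirror of this mass and density. More generally, shaping can gain a factor approaching three over the ball when $\ell\ll a$ and the orientation is controlled. It gains almost nothing when $d\gg a$, and nothing at all in the orientation-averaged rate.

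Two questions remain open. We have not shown that the remainder in Eq. (21) is of the best order, and the expansion of the spheroid integral in Sec. 4 suggests that it is really $O(\epsilon^2)$. We have also identified the optimal shape only at the two ends of the range of $d/a$, where in both cases it is asymptotically an oblate spheroid. Is the optimal body, whose existence we proved in Sec. 3, a unique convex solid of revolution at every displacement?
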